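\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\End{{\rm End}\,}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Algebraic solutions of the Schlesinger systems with small monodromy and the Knizhnik--Zamolodchikov connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlinear analogue of Jordan's lemma on finite linear groups is proved for the Schlesinger systems of arbitrary rank and with an arbitrary number of poles. Suppose that an algebraic solution has irreducible monodromy, and that its monodromy matrices at the finite poles are close to the identity, within a distance depending on the rank only. Then its finite pure braid group orbit is a single point, and its monodromy comes from a Knizhnik--Zamolodchikov connection. In particular, among solutions with small residues and irreducible monodromy, the algebraic ones are characterized by an explicit system of commutation relations. The proof combines Laurent's theorem on torsion points, the decomposition theorem for semisimple local systems, and a valuation centred at the trivial representation.
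\end{abstract}

\tableofcontents

\section{Introduction}

The algebraic solutions of the rank two Schlesinger systems are by now well understood. Hitchin \cite{Hitchin} obtained infinitely many of them from the Poncelet polygons. Dragovi\'c and Shramchenko \cite{DS} extended this link to hyperelliptic curves and periodic billiard trajectories in higher dimensions. The classification was begun in \cite{DM}, carried out for four poles in \cite{LT}, and completed in \cite{LLL,BM}.

Much less is known in higher rank. The problem is raised in \cite{GIL,LLL}. The solutions with a single branch and monodromy in $PU(2,1)$ were classified recently in \cite{BLM}. The theorem of \cite{LL} holds in every rank, but it concerns curves of large genus. In this paper we describe, in every rank and for any number of poles, the algebraic solutions whose monodromy is irreducible and small.

The Schlesinger system
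\begin{equation}
\label{Schlesinger}
dA^{(j)}=\sum_{k\neq j}[A^{(k)},A^{(j)}]\,\omega_{jk},\qquad \omega_{jk}=d\log(u_j-u_k),
\end{equation}
governs the isomonodromic deformations of the Fuchsian system
\begin{equation}
\label{Fuchs}
\frac{d\Phi}{dz}=\sum_{j=1}^N\frac{A^{(j)}}{z-u_j}\,\Phi,\qquad A^{(j)}\in gl(r,\C).
\end{equation}
We call a solution {\it algebraic} if the traces of all products of the matrices $A^{(j)}$ are algebraic functions of $u=(u_1,\dots,u_N)$. This includes the solutions with algebraic entries. Let $M_1,\dots,M_N$ be the monodromy matrices of (\ref{Fuchs}). If they form an irreducible tuple and the solution is algebraic, then the conjugacy class of the tuple has a finite orbit under the pure braid group.

Our model is Jordan's work \cite{Jordan} on linear differential equations with algebraic solutions, which passes from Schwarz's list in rank two to arbitrary rank. The usual proof of his theorem rests on the following lemma: a finite group generated by matrices close to the identity is abelian. We look for the analogue in which finite groups are replaced by finite braid orbits.

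The role of the abelian groups turns out to be played by the following solutions. We say that a tuple of constant matrices $A_1,\dots,A_N$ is {\it of KZ type} if there are matrices $\Omega_{jk}=\Omega_{kj}$, $j\ne k$, such that
\begin{equation}
\label{KZ}
[\Omega_{jk}+A_k,\,A_j]=0,\qquad [\Omega_{jk},A_l]=0\quad (l\neq j,k).
\end{equation}
For a given tuple, this is a linear system in the unknowns $\Omega_{jk}$. For an irreducible tuple, it says that
$$
d-\sum_j A_j\,d\log(z-u_j)-\sum_{j<k}\Omega_{jk}\,\omega_{jk}
$$
is a flat connection, that is, a Knizhnik--Zamolodchikov connection. The solution of (\ref{Schlesinger}) with the initial value $(A_j)$ at a point $u^0$ is then
\begin{equation}
\label{KZsol}
A^{(j)}(u)=G^{-1}A_jG,\qquad dG=\sum_{j<k}\Omega_{jk}\,\omega_{jk}\,G,\qquad G(u^0)=I.
\end{equation}
We call it a {\it KZ solution}. Its traces are constant, so it is algebraic. Relations (\ref{KZ}) are homogeneous, so KZ solutions can be made arbitrarily small.

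Our main result, Theorem \ref{thm_main}, is the converse. {\it For every $r$ there is $\varepsilon_r>0$ such that, whatever the number of poles, an irreducible tuple with a finite braid orbit and with $\|M_j-I\|<\varepsilon_r$ for all $j$ is the monodromy of a KZ solution.} Nothing is assumed about the size of the orbit, the rationality of the exponents, or the monodromy at infinity. We also obtain a statement about residues of any size: if an irreducible tuple is not of KZ type, then only a discrete set of its multiples give algebraic solutions with irreducible monodromy.

The closest classical results are those of Hain \cite{Hain} and Kohno \cite{Kohno}, which go back to the series of Lappo-Danilevsky. They show that a representation of the whole pure braid group close to the trivial one comes from a Knizhnik--Zamolodchikov connection. An algebraic solution provides only a projective representation of a subgroup of unknown finite index, and this representation need not be small. The main difficulty is to show that the index equals one.

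Several ingredients are taken from earlier work. Roots of unity are extracted from the Dehn twists as in \cite{DM,LT,BGMW}. The study of the Zariski closure of all finite orbits by means of parabolic elements follows the spirit of \cite{CD}. The twist flows are Goldman's \cite{Goldman}, and the cohomology of the adjoint local system over the moduli space was applied to finite orbits in \cite{LL}.

We do not obtain a classification of all algebraic solutions in higher rank, and our proof gives no explicit value of $\varepsilon_r$.

Section \ref{sect_braid} fixes the notation. Section \ref{sect_cycles} deals with the linearization of the braid action at a finite orbit. In Section \ref{sect_multipliers} we attach to the Dehn twists certain algebraic functions, their multipliers, on the closure of the set of finite orbits. In Section \ref{sect_near} we show that these multipliers are trivial near the trivial representation. Section \ref{sect_KZ} returns to the differential equations and contains the main theorem. Section \ref{sect_Poncelet} compares the result with the Poncelet solutions.

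\section{Braid group action}
\label{sect_braid}

Put $V=\C^r$. We assume $r\geq2$, since the case $r=1$ is trivial, and we use the operator norm. The fundamental group $\pi$ of $\C\setminus\{u_1,\dots,u_N\}$ is free on the standard loops around the poles. Consider the affine varieties
$$
\mathcal R={\rm Hom}(\pi,GL(V))=GL(V)^N,\qquad \mathcal X=\mathcal R/\!/GL(V),
$$
and the trivial tuple $e=(I,\dots,I)$. Over the irreducible locus, the map $\mathcal R\to\mathcal X$ is a principal $PGL(V)$-bundle, and the tangent space to $\mathcal X$ is $H^1(\pi,\End V)$.

The braid group acts on $\mathcal R$ and $\mathcal X$ by the moves
\begin{equation}
\label{move}
(M_i,M_{i+1})\mapsto(M_{i+1},\,M_{i+1}^{-1}M_iM_{i+1}).
\end{equation}
Let $P$ be the pure braid group. The words {\it finite orbit} and {\it fixed} refer to its action on $\mathcal X$. A pure braid replaces each $M_j$ by its conjugate by a word in the $M_k$. Therefore {\it it fixes the point $e\in\mathcal R$, and its differential at $e$ is the identity.}

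A simple closed curve $\gamma$ in the punctured plane defines a Dehn twist $T_\gamma\in P$, and these twists generate $P$. With generators of $\pi$ adapted to $\gamma$, the monodromy along $\gamma$ is $M_\gamma=M_1\cdots M_l$, and
\begin{equation}
\label{twist}
T_\gamma:\quad M_j\mapsto M_\gamma M_jM_\gamma^{-1}\quad(j\leq l),\qquad M_j\mapsto M_j\quad(j>l).
\end{equation}
Let $\xi$ be a polynomial in $M_\gamma$. Replacing $M_\gamma$ in (\ref{twist}) by $\exp(s\xi)$ and differentiating at $s=0$, we obtain a tangent vector $v_{\gamma,\xi}$ to $\mathcal X$, called a {\it twist vector}.

The next two lemmas are standard; see \cite{Cousin} for a detailed treatment of the first.

\begin{lemma}
\label{lemma_orbit}
The monodromy of an algebraic solution, if irreducible, has a finite orbit.
\end{lemma}
{\it Proof.} The solution is meromorphic on the universal covering of the configuration space \cite{Malgrange}, and its continuation along a braid changes the monodromy by that braid. Take a point $u$ at which all branches are regular. The finitely many generators of the algebra of traces take finitely many values there. Irreducible tuples are determined up to conjugation by their traces. Hence only finitely many systems (\ref{Fuchs}) occur, up to conjugation. $\Box$

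\begin{lemma}
\label{lemma_sub}
Every subtuple of a tuple with a finite orbit has a finite orbit.
\end{lemma}
{\it Proof.} The orbit under the full braid group is also finite. The moves (\ref{move}) bring a subtuple of length $k$, unchanged, to the first $k$ positions. It remains to apply the braids on the first $k$ strands. $\Box$

\section{Twist vectors and vanishing cycles}
\label{sect_cycles}

We use the decomposition theorem for semisimple coefficients \cite{Mochizuki}, in the following form \cite{dC}: {\it the direct image of a semisimple perverse sheaf under a proper map of complex algebraic varieties is a direct sum of shifted semisimple perverse sheaves.}

As in \cite[6.2.9]{BBD}, it implies the local invariant cycle theorem. Namely, let $p:Y\to C$ be a proper map to a smooth curve, let $\mathcal F$ be a semisimple perverse sheaf on $Y$, and let $\Delta\subset C$ be a small disc. Then every monodromy invariant cohomology class of $\mathcal F$ on a non-central fibre over $\Delta$ extends to $p^{-1}(\Delta)$.

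For an irreducible tuple, denote by $H\subset H^1(\pi,\End V)$ the space of classes whose restrictions to the loops around $u_1,\dots,u_N,\infty$ vanish. All twist vectors lie in $H$.

\begin{proposition}
\label{prop_cycles}
Let $x\in\mathcal X$ be an irreducible point with a finite orbit, and let $P_x\subset P$ be its stabilizer.
\begin{itemize}
\item[(a)] The representation of $P_x$ on $H$ is semisimple.
\item[(b)] If $m\geq1$ and $T_\gamma^m\in P_x$, then every twist vector $v_{\gamma,\xi}$ belongs to $(T_\gamma^m-1)H$.
\end{itemize}
\end{proposition}
{\it Proof.} (a) Let $B$ be the finite covering of the configuration space with fundamental group $P_x$. Let $\iota$ be the inclusion into $\mathbb P^1\times B$ of the complement of the disjoint sections $z=u_j$ and $z=\infty$. This complement has fundamental group $\pi\rtimes P_x$.

By Schur's lemma, the representation of $\pi$ extends to a projective representation of $\pi\rtimes P_x$. Thus $\End V$ extends to a local system $E$ on the complement. The projective representation is irreducible, so the Zariski closure of its image is reductive and $E$ is semisimple.

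The boundary divisor is smooth, so $\iota_*E$ is, up to a shift, the intermediate extension of $E$. Its first direct image on $B$ is the local system with fibre $H=H^1(\mathbb P^1,\iota_*E)$. The decomposition theorem proves (a).

(b) The trace form and Poincar\'e duality give a nondegenerate $P_x$-invariant pairing on $H$. The twist vector is dual to the cycle $\gamma$ with coefficient $\xi$, see \cite{Goldman}:
$$
\langle v_{\gamma,\xi},\eta\rangle=\pm\tr\big(\xi\,\eta(\gamma)\big),\qquad \eta\in H.
$$
The image of $T_\gamma^m-1$ is the orthogonal complement of its kernel. We therefore have to prove that
\begin{equation}
\label{vanish}
\tr\big(\xi\,\eta(\gamma)\big)=0\qquad\mbox{whenever}\quad T_\gamma^m\eta=\eta.
\end{equation}

Choose distinct nonzero constants $b_j$. Put $u_j=s^mb_j$ for the poles inside $\gamma$ and $u_j=b_j$ for the others. With a suitable marking, a small loop around $s=0$ represents $T_\gamma^m$, so the punctured disc lifts to $B$. Pulling back the covering $B$ and filling in the puncture, we obtain a smooth algebraic curve $C$ with a point at which $s$ is a local coordinate.

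Let $Y\subset\mathbb P^1\times\mathbb P^1\times C$ be the surface $zw=s^m$, and let $\mathcal F$ be the intermediate extension of $E$ to $Y$, with $E$ placed in degree zero. By the local invariant cycle theorem, $\eta$ extends to a class $\tilde\eta$ in the first cohomology of $\mathcal F$ on a neighbourhood of the fibre $s=0$.

For large $R$, the region
$$
U=\{(z,s):\ 0<R|s|^m<|z|<1/R\}
$$
lies in this neighbourhood and contains no poles. Its fundamental group is $\Z^2$. It contains the meridians $\ell_1$ and $\ell_2$ of the two components of the central fibre: the loops in $s$ with $z$ fixed and with $w$ fixed. They satisfy $\ell_2-\ell_1=m\gamma$.

Near a general point of either component, $\mathcal F$ is the ordinary direct image sheaf of $E$. It has no first cohomology on a small polydisc, so $\tilde\eta$ vanishes on $\ell_1$ and on $\ell_2$.

Since $\pi_1(U)$ centralizes $\gamma$, the matrix $M_\gamma$, and with it $\xi$, is a flat section of $E$ over $U$. Hence $\tr(\xi\tilde\eta)$ is a class in $H^1(U,\C)$. It vanishes on $\ell_1$ and $\ell_2$, and therefore on $\gamma$. This proves (\ref{vanish}). $\Box$

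\section{Multipliers of the Dehn twists}
\label{sect_multipliers}

\subsection{Closure of the set of finite orbits}

Fix $r$ and $N$, and let $S\subset\mathcal X$ be the set of irreducible points with a finite orbit. Throughout this section and Section \ref{sect_components}, $Z$ is an irreducible component of the Zariski closure $\overline S$ which contains the class of $e$. The set $S\cap Z$ is dense in $Z$.

Let $\widehat Z\subset\mathcal R$ be the closure of the set of irreducible tuples lying over $Z$. It is an irreducible variety, invariant under conjugation, and it maps onto $Z$. Its fibre over the class of $e$ contains a closed orbit, so $e\in\widehat Z$.

\begin{lemma}
\label{lemma_invariant}
The varieties $\widehat Z$ and $Z$ are $P$-invariant.
\end{lemma}
{\it Proof.} Let $\mathcal I\subset\mathfrak m$ be the ideals of $\widehat Z$ and $e$ in $\C[\mathcal R]$, and let $g\in P$. Since $g$ is tangent to the identity at $e$, it acts unipotently on $\C[\mathcal R]/\mathfrak m^k$. Thus for $f\in\mathcal I$ the class of $f\circ g^n$ modulo $\mathcal I+\mathfrak m^k$ is a polynomial in $n$.

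The group $P$ permutes the components of $\overline S$, so some power $g^m$ preserves $\widehat Z$. The polynomial then vanishes at all multiples of $m$, and hence identically. This holds for every $k$, and Krull's intersection theorem gives $f\circ g\in\mathcal I$. $\Box$

\subsection{Multipliers and torsion points}

Let $\mathbb K$ be an algebraic closure of $\C(\widehat Z)$, and let $\mathbb K_0\subset\mathbb K$ be the algebraic closure of $\C(Z)$. We now regard the $M_j$ as matrices over $\C(\widehat Z)$. The eigenvalues $\alpha$ of $M_\gamma$ lie in $\mathbb K_0$. Denote by $\Pi_\alpha$ the projectors onto the generalized eigenspaces.

By (\ref{twist}) and the Jordan decomposition of $M_\gamma$, every $f\in\C[Z]$ has a finite expansion
\begin{equation}
\label{expansion}
f\circ T_\gamma^n=\sum_\mu f_\mu(n)\,\mu^n,\qquad n\in\Z.
\end{equation}
Here the $\mu$ are distinct Laurent monomials in the eigenvalues of $M_\gamma$, and the $f_\mu$ are polynomials in $n$. The expansion is unique, and its coefficients lie in $\mathbb K_0$, because they can be found from a linear system over that field.

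We call $\mu$ a {\it multiplier} of $\gamma$ if $f_\mu\neq0$ for some $f$. Let
$$
\Lambda\subset\mathbb K_0^*\otimes\Q
$$
be the $\Q$-vector space spanned by the multipliers of all simple closed curves.

We use Laurent's theorem \cite{Laurent}: {\it an irreducible subvariety of $(\C^*)^d$ in which the torsion points are Zariski dense is a torsion translate of a subtorus.}

\begin{lemma}
\label{lemma_Laurent}
The polynomials $f_\mu$ do not depend on $n$. Multiplicatively independent multipliers are algebraically independent over $\C$. In particular, $\Lambda$ is finite-dimensional, and none of its nonzero elements is represented by a constant.
\end{lemma}
{\it Proof.} Consider finitely many expansions (\ref{expansion}). Choose an irreducible finite covering $Z'$ of a dense open subset of $Z$ on which all their terms are regular. After shrinking, we may assume that in each expansion the multipliers are everywhere nonzero and distinct, and that the leading coefficients of the nonzero $f_\mu$ vanish nowhere.

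At a point of $Z'$ lying over $S$, the left hand side of (\ref{expansion}) is periodic in $n$. By uniqueness of the expansion, the $f_\mu$ have degree zero and the values of the multipliers are roots of unity.

Such points are dense in $Z'$. Hence, for any multipliers $\mu_1,\dots,\mu_d$ occurring in these expansions, the closure of the image of $(\mu_1,\dots,\mu_d):Z'\to(\C^*)^d$ is a torsion translate of a subtorus. If the $\mu_i$ are multiplicatively independent, it is the whole torus. $\Box$

\subsection{Twist vector fields}

For a homomorphism $a:\mathbb K^*\to\Q$, put
\begin{equation}
\label{field}
\partial_{\gamma,a}f=\sum_\mu a(\mu)f_\mu,\qquad f\in\C[Z].
\end{equation}
This is the derivative of $f$ along the twist vector $v_{\gamma,\xi}$ with
\begin{equation}
\label{xi}
\xi=\sum_\alpha a(\alpha)\Pi_\alpha.
\end{equation}
Indeed, if $M_\gamma$ is replaced in (\ref{twist}) by $\sum t_\alpha\Pi_\alpha$, then $f$ becomes a Laurent polynomial in the $t_\alpha$. The element $f_\mu=f_\mu(0)$ is the sum of the coefficients of those monomials which equal $\mu$ at $t_\alpha=\alpha$. Substituting $t_\alpha=\exp(s\,a(\alpha))$ and differentiating gives (\ref{field}).

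Thus $\partial_{\gamma,a}$ is a derivation of $\C(Z)$ with values in $\mathbb K_0$. Like every such derivation, it extends uniquely to $\mathbb K_0$. The next proposition says that the multipliers detect all these vector fields.

\begin{proposition}
\label{prop_detect}
If $\partial_{\gamma,a}$ annihilates the multipliers of all simple closed curves, then $a(\mu)=0$ for every multiplier $\mu$ of $\gamma$.
\end{proposition}
{\it Proof.} Consider the $\mathbb K_0$-span of the derivations (\ref{field}), for all curves and all homomorphisms. Let $W$ be its subspace annihilating all multipliers. We first show that $W=0$.

An automorphism of $\mathbb K_0$ extending an element of $P$ takes the expansions (\ref{expansion}) of a twist to those of a conjugate twist. It therefore permutes the multipliers and the derivations (\ref{field}), and preserves $W$. This applies in particular to the Galois group of $\mathbb K_0$ over $\C(Z)$. Hence $W$ descends to a $P$-invariant rational distribution on $Z$.

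Choose finitely many derivations $\partial_{\gamma_i,a_i}$ whose span contains $W$. Write the expansions of a finite set of generators $f$ of $\C[Z]$ for the curves $\gamma_i$. On a finite \'etale covering $Z'$ of a small smooth open subset of $Z$, the following conditions hold:
\begin{itemize}
\item the terms of these expansions and the eigenvalues of the $M_{\gamma_i}$ are regular, and distinct eigenvalues of $M_{\gamma_i}$ have distinct values;
\item $W$ is a subbundle of the tangent bundle, contained at every point in the span of the $\partial_{\gamma_i,a_i}$.
\end{itemize}
Take a point of $Z'$ over some $x\in S$. The values $v_i$ of the $\partial_{\gamma_i,a_i}$ at this point are twist vectors. Thus $W_x$ is a $P_x$-invariant subspace of $H$.

Choose $m\geq1$ such that all $T_{\gamma_i}^m$ fix $x$, and $\mu^m=1$ at our point for all multipliers in the chosen expansions. For $w\in W_x$ we have $d\mu(w)=0$, and so
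$$
d(f\circ T_{\gamma_i}^m)(w)=\sum_\mu\mu^m\,df_\mu(w)=df(w).
$$
This means that $T_{\gamma_i}^m$ acts trivially on $W_x$.

By Proposition \ref{prop_cycles}(a), there is a $P_x$-equivariant projection $p:H\to W_x$. By part (b), $v_i=(T_{\gamma_i}^m-1)h_i$ with $h_i\in H$. Therefore
$$
p(v_i)=(T_{\gamma_i}^m-1)\,p(h_i)=0.
$$
Since $W_x$ lies in the span of the $v_i$, we get $W_x=0$, and hence $W=0$.

The derivation $\partial_{\gamma,a}$ from the statement belongs to $W$, so it vanishes. Applying it to $f\circ T_\gamma^n$, we obtain $\sum_\mu a(\mu)f_\mu\mu^n=0$ for all $n$. Thus $a(\mu)f_\mu=0$ for all $f$ and $\mu$. $\Box$

\section{Finite orbits near the trivial representation}
\label{sect_near}

\subsection{Components through the trivial representation}
\label{sect_components}

\begin{theorem}
\label{thm_component}
Every irreducible component $Z$ of $\overline S$ containing the trivial representation is fixed pointwise by the pure braid group.
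\end{theorem}

The proof uses two more lemmas. The first shows that a twist acts on the multipliers in a very simple way. The second turns tangency to the identity at $e$ into a statement about algebraic functions.

\begin{lemma}
\label{lemma_eigen}
Let $\gamma$ be a simple closed curve, and let $\mu$ be a multiplier of any curve. There exist a positive power $\lambda$ of $\mu$, an integer $m\geq1$, and an automorphism $\sigma$ of $\mathbb K$ extending $T_\gamma^m$, such that $\sigma$ fixes the eigenvalues of $M_\gamma$ and
$$
\sigma\lambda=\nu\lambda,\qquad \sigma\nu=\nu
$$
for some $\nu\in\mathbb K^*$.
\end{lemma}
{\it Proof.} Fix a polarized normal projective model of $\widehat Z$, and let $h$ be the corresponding height on $\mathbb K^*$. Thus $h(y)$ is the degree of the polar divisor of $y$ on the normalization of the model in a finite extension containing $y$, divided by the degree of the extension. By Lemma \ref{lemma_Laurent}, the divisor map is injective on $\Lambda$, so $h$ defines a norm on $\Lambda\otimes\mathbb R$.

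A nonconstant element of degree at most $D$ over $\C(\widehat Z)$ has height at least $1/D$. Hence distinct elements of $\Lambda$ represented in degree at most $D$ are at distance at least $1/D^2$. A bounded set contains only finitely many of them.

Extend $T_\gamma$ to an automorphism $\tau$ of $\mathbb K$. It permutes the multipliers and induces a linear map $L$ of $\Lambda$. If $\mu'$ is a multiplier, then $\tau^n\mu'$ is a monomial, with exponents independent of $n$, in the eigenvalues of a word of length $O(|n|)$ in the $M_j^{\pm1}$. Therefore
$$
\|L^n\|=O(|n|),\qquad n\to\pm\infty.
$$
So the eigenvalues of $L$ have modulus one, and its Jordan blocks have size at most two.

Let $q$ be an irreducible factor over $\Q$ of the characteristic polynomial of $L$, and let $y\neq0$ lie in the kernel of $q(L)$. The sequence $L^ny$ is bounded and is represented by elements of one and the same degree. It is therefore periodic, and $q$ is cyclotomic. It follows that $(L^m-1)^2=0$ for all sufficiently divisible $m$.

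Since $\tau$ fixes $M_\gamma$, we can choose such an $m$ so that $\sigma=\tau^m$ fixes the eigenvalues of $M_\gamma$. The element $\mu\,\sigma^2(\mu)/\sigma(\mu)^2$ is a root of unity. It becomes $1$ when $\mu$ is replaced by a suitable power $\lambda$, and we put $\nu=\sigma\lambda/\lambda$. $\Box$

\begin{lemma}
\label{lemma_valuation}
There is a valuation ${\rm ord}:\mathbb K^*\to\Q$, trivial on $\C$, with the following properties.
\begin{itemize}
\item[(a)] ${\rm ord}(\mu-1)>0$ for every multiplier $\mu$.
\item[(b)] Let $K\subset\mathbb K$ be a finite extension of $\C(\widehat Z)$, and let $\sigma$ be an automorphism of $K$ extending an element of $P$. Then, for some $s\geq1$,
$$
{\rm ord}(\sigma^sf-f)>{\rm ord}(f)\qquad\mbox{for all } f\in K^*.
$$
\end{itemize}
\end{lemma}
{\it Proof.} Blow up the point $e$ on $\widehat Z$, and choose a component $D_0$ of the exceptional divisor. Take a valuation of $\mathbb K$ dominating the local ring at the generic point of $D_0$. On a finite extension $K$, it is proportional to the order of vanishing along a prime divisor $D$ over $D_0$ in the normalization of the blow-up in $K$.

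Regular functions vanishing at $e$ have positive order. Hence the characteristic polynomial of every $M_\gamma$ reduces to $(X-1)^r$ in the residue field. This proves (a).

A pure braid is tangent to the identity at $e$, so it acts trivially on the exceptional divisor. There are finitely many divisors over $D_0$, and $\C(D)$ is finite over $\C(D_0)$. After replacing $\sigma$ by a power, we may therefore assume that it preserves $D$ and acts trivially on $\C(D)$.

The homomorphism
$$
\chi:K^*\to\C(D)^*,\qquad \chi(f)=(\sigma f/f)|_D,
$$
is then trivial on the elements of order zero. Let $y$ be an element of smallest order in the maximal ideal of $e$. Since $\sigma y-y$ lies in the square of this ideal, $\chi(y)=1$. As ${\rm ord}(y)>0$, the homomorphism $\chi$ has some finite order $s$. The homomorphism corresponding to $\sigma^s$ is $\chi^s=1$, which proves (b). $\Box$

\medskip
{\it Proof of Theorem \ref{thm_component}.} Suppose that $\Lambda\neq0$. Choose multipliers $\mu_1,\dots,\mu_d$ forming a basis of $\Lambda$, numbered so that
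$$
c:={\rm ord}(\mu_1-1)=\min_i\,{\rm ord}(\mu_i-1).
$$
Then $0<c<\infty$, and $U_c=\{y:{\rm ord}(y-1)>c\}$ is a subgroup of $\mathbb K^*$. The residue field has characteristic zero, so ${\rm ord}(\mu_i^n-1)={\rm ord}(\mu_i-1)$ for $n\neq0$. In particular, $\mu_1$ has infinite order in $\mathbb K^*/U_c$. Hence there is a homomorphism
\begin{equation}
\label{a}
a:\mathbb K^*\to\Q,\qquad a(U_c)=0,\qquad a(\mu_1)=1.
\end{equation}
Let $\gamma$ be a curve having $\mu_1$ as a multiplier. We show that $\partial_{\gamma,a}\mu_i=0$ for every $i$.

Apply Lemma \ref{lemma_eigen} to $\gamma$ and $\mu_i$. The field $K=\C(\widehat Z)(\lambda,\nu)$ is $\sigma$-invariant. Lemma \ref{lemma_valuation}(b) with $f=\lambda-1$ gives
$$
{\rm ord}(\nu^s-1)={\rm ord}(\sigma^s\lambda-\lambda)>{\rm ord}(\lambda-1)\geq c.
$$
Thus $\nu^s\in U_c$ and
\begin{equation}
\label{anu}
a(\nu)=0.
\end{equation}

Let $F\subset\mathbb K$ be the fixed field of $\sigma$. For $\kappa\in F^*$, let $R_\kappa\subset\mathbb K$ be the generalized eigenspace of the $F$-linear map $\sigma$ with the eigenvalue $\kappa$. The sum $R=\bigoplus R_\kappa$ is direct, and $R_\kappa R_{\kappa'}\subset R_{\kappa\kappa'}$. So the operator $\partial$ which multiplies $R_\kappa$ by $a(\kappa)/m$ is a derivation of $R$.

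In the notation of (\ref{twist}), the entries of $M_\gamma$, of the $\Pi_\alpha$, and of the $M_j$ with $j>l$ belong to $F$. For $j\leq l$, the entries of $\Pi_\alpha M_j\Pi_\beta$ belong to $R_\kappa$ with $\kappa=(\alpha/\beta)^m$. Therefore, with $\xi$ given by (\ref{xi}),
$$
\partial M_j=[\xi,M_j]\quad(j\leq l),\qquad \partial M_j=0\quad(j>l).
$$
In particular, $\mathbb K$ is algebraic over the field of fractions of $R$, and $\partial$ extends to $\mathbb K$. The extension agrees with $\partial_{\gamma,a}$ on $\C(Z)$, and hence on $\mathbb K_0$. Since $\lambda\in R_\nu$, equality (\ref{anu}) gives $\partial\lambda=0$. Thus $\partial_{\gamma,a}\mu_i=0$.

It follows that $\partial_{\gamma,a}$ annihilates all multipliers. Proposition \ref{prop_detect} now gives $a(\mu_1)=0$, contrary to (\ref{a}).

We conclude that $\Lambda=0$, that is, every multiplier is a root of unity. By Lemma \ref{lemma_valuation}(a), every multiplier equals $1$. By Lemma \ref{lemma_Laurent}, expansion (\ref{expansion}) reduces to $f\circ T_\gamma^n=f$. The twists generate $P$, so the theorem is proved. $\Box$

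\subsection{Independence of the number of poles}

\begin{theorem}
\label{thm_fixed}
For every $r$ there is $\varepsilon>0$ with the following property. For any $N$, an irreducible tuple with a finite orbit and with $\|M_j-I\|<\varepsilon$ for all $j$ is fixed.
\end{theorem}
{\it Proof.} For a given $N$, the components of $\overline S$ which do not contain the trivial representation miss a neighbourhood of it. So Theorem \ref{thm_component} proves the statement with a constant $\eta_N$ depending on $N$. Choose $0<\varepsilon<1$ such that
$$
\varepsilon\,\frac{1+\varepsilon}{1-\varepsilon}<\eta_N\qquad\mbox{for all } N\leq r^2+2.
$$

Now let $N$ be arbitrary. The group $P$ is generated by the following twists $T_{kj}$, $k<j$. By the moves (\ref{move}) we pass to the tuple
\begin{equation}
\label{moved}
(M_1,\dots,M_k,\ M_j,\ M_j^{-1}M_{k+1}M_j,\dots,M_j^{-1}M_{j-1}M_j,\ M_{j+1},\dots,M_N),
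\end{equation}
conjugate the two entries $M_k$, $M_j$ by their product, and undo the moves. Thus $T_{kj}$ fixes the class of the tuple if and only if there is an invertible matrix $C$ such that
\begin{itemize}
\item[$(*)$] conjugation by $C$ acts on $M_k$ and $M_j$ as conjugation by $M_kM_j$, and $C$ commutes with all other entries of (\ref{moved}).
\end{itemize}

Among these other entries, choose at most $r^2$ which have the same linear span as all of them. Together with $M_k$ and $M_j$, they form an irreducible subtuple of (\ref{moved}) of length at most $r^2+2$. It has a finite orbit by Lemma \ref{lemma_sub}, and so it is fixed, by the choice of $\varepsilon$. This provides a matrix $C$ satisfying $(*)$ for the subtuple. By linearity, $C$ satisfies $(*)$ for the whole tuple. $\Box$

\begin{lemma}
\label{lemma_count}
An irreducible fixed tuple has at most $2r^2$ non-scalar entries.
\end{lemma}
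{\it Proof.} For all but at most $2r^2$ indices $j$, the matrix $M_j$ lies both in the span of the preceding matrices and in the span of the following ones. Take such an index.

For $k<j$, the matrix $C$ from $(*)$ commutes with $M_{j+1},\dots,M_N$, and hence with $M_j$. Then $M_kM_j$ commutes with $M_j$, and so does $M_k$. For $k>j$, the same argument applies to $T_{jk}$ and the preceding matrices. By Schur's lemma, $M_j$ is scalar. $\Box$

\section{KZ solutions of the Schlesinger system}
\label{sect_KZ}

\subsection{Fixed monodromy and commutation relations}

Write system (\ref{Schlesinger}) as $dA=\sum_{j<k}D_{jk}(A)\,\omega_{jk}$, where the vector field $D_{jk}$ on the space of tuples $A=(A_1,\dots,A_N)$ is given by
$$
D_{jk}A_j=[A_k,A_j],\qquad D_{jk}A_k=[A_j,A_k],\qquad D_{jk}A_l=0\quad(l\neq j,k).
$$
Relations (\ref{KZ}) say that $D_{jk}A_l=[A_l,\Omega_{jk}]$ for all $l$. In other words, every $D_{jk}$ is tangent at $A$ to the conjugacy class of $A$.

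The $D_{jk}$ satisfy the infinitesimal braid relations. Hence, for distinct indices, the matrices $[\Omega_{jk},\Omega_{lm}]$ and $[\Omega_{jk},\Omega_{jl}+\Omega_{kl}]$ commute with all the $A_i$. If the tuple is irreducible, they are scalar and traceless, so they vanish. This gives the flatness stated in the Introduction, and (\ref{KZsol}) is verified by differentiation.

Fix a configuration $u^0$ and standard loops. Let $\mathcal M(A)\in\mathcal R$ be the monodromy of (\ref{Fuchs}), with the fundamental solution equal to $I$ at the base point. The map $\mathcal M$ is entire and commutes with conjugation. Since $M_j=I+2\pi{\rm i}A_j+\dots$, it is biholomorphic near $A=0$.

\begin{proposition}
\label{prop_KZ}
Every irreducible tuple $A$ which is sufficiently close to zero, and whose monodromy at $u^0$ is fixed, is of KZ type.
\end{proposition}
{\it Proof.} Let $\mathcal Y$ be the analytic set of tuples whose monodromy defines a fixed point of $\mathcal X$. Let $\mathcal J$ be its ideal in the local ring $(\mathcal O,\mathfrak n)$ of holomorphic germs at $A=0$.

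Let $f$ be a polynomial invariant under conjugation. For a point $u$ of the universal covering of the configuration space, denote by $f_u(A)$ the value of $f$ at time $u$ on the solution with the initial value $A$. Then $f_u\in\mathcal O$.

Two sufficiently small tuples whose monodromies have the same image in $\mathcal X$ give the same value to $f$. Indeed, the homogeneous terms of the Taylor series of $f\circ\mathcal M^{-1}$ in the variables $M_j-I$ are invariant polynomials. This remark applies at every configuration of poles. By the definition of $\mathcal Y$, it shows that the class of $f_u$ in the finite-dimensional space $\mathcal O/(\mathcal J+\mathfrak n^i)$ is a single-valued holomorphic function on the configuration space.

By successive approximation, the Taylor coefficients of $f_u$ are linear combinations of iterated integrals of the forms $\omega_{jk}$. When one variable $u_j$ tends to another pole or to infinity within a sector, they grow at most like a power of the logarithm. A single-valued function with this growth is constant in $u_j$. Letting $i$ tend to infinity, we obtain
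$$
f_u\equiv f\pmod{\mathcal J}.
$$

The polynomials $D_{jk}f$ are also invariant. Hence, modulo every $\mathcal J+\mathfrak n^i$,
$$
0\equiv df_u=\sum_{j<k}(D_{jk}f)_u\,\omega_{jk}\equiv\sum_{j<k}(D_{jk}f)\,\omega_{jk}.
$$
The forms $\omega_{jk}$ are linearly independent over $\C$, so $D_{jk}f\in\mathcal J$.

The algebra of invariants is finitely generated. Thus there is a neighbourhood of zero in which all $D_{jk}f$ vanish on $\mathcal Y$. At an irreducible tuple, a vector annihilating all invariants is tangent to the conjugacy class. This gives (\ref{KZ}). $\Box$

\subsection{Algebraic solutions with small monodromy}

\begin{theorem}
\label{thm_main}
For every $r$ there is $\varepsilon_r>0$ with the following property. Let $N$ be arbitrary, and let $M_1,\dots,M_N\in GL(r,\C)$ be an irreducible tuple with $\|M_j-I\|<\varepsilon_r$ for all $j$. Then the following conditions are equivalent:
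\begin{itemize}
\item[(i)] the tuple is the monodromy of an algebraic solution of (\ref{Schlesinger});
\item[(ii)] its conjugacy class has a finite orbit under the pure braid group;
\item[(iii)] its conjugacy class is fixed by the pure braid group;
\item[(iv)] it is the monodromy of a KZ solution (\ref{KZsol}).
\end{itemize}
\end{theorem}
{\it Proof.} The implication (iv)$\Rightarrow$(i) is clear. Lemma \ref{lemma_orbit} gives (i)$\Rightarrow$(ii), and Theorem \ref{thm_fixed} gives (ii)$\Rightarrow$(iii).

Assume (iii) and delete the scalar matrices. By Lemma \ref{lemma_count}, there remains an irreducible fixed tuple of length at most $2r^2$. Choose once and for all a configuration $u^0$ for each of these finitely many lengths. If $\varepsilon_r$ is small enough, the remaining tuple equals $\mathcal M(A)$ with $A$ in the neighbourhood from Proposition \ref{prop_KZ}. The tuple $A$ is irreducible because its monodromy is, so it is of KZ type.

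We restore the deleted matrices by adding poles with scalar residues, and put $\Omega_{jk}=0$ whenever $j$ or $k$ is a new index. Relations (\ref{KZ}) still hold, which proves (iv). $\Box$

\begin{corollary}
Fix $r$, $N$ and $u^0$. There is $\delta>0$ such that a solution of (\ref{Schlesinger}) with irreducible monodromy and with $\|A^{(j)}(u^0)\|<\delta$ for all $j$ is algebraic if and only if its initial value is of KZ type.
\end{corollary}
{\it Proof.} Combine Lemma \ref{lemma_orbit}, Theorem \ref{thm_fixed} and Proposition \ref{prop_KZ}. $\Box$

For unitary monodromy, smallness can be read off from the exponents alone.

\begin{corollary}
Suppose that an algebraic solution of rank $r$ has irreducible unitary monodromy. If, for every $j$, any two eigenvalues of $A^{(j)}$ differ by less than $\varepsilon_r/2\pi$, then its monodromy is that of a KZ solution.
\end{corollary}
{\it Proof.} Adding scalar matrices to the residues affects neither algebraicity nor relations (\ref{KZ}). We may thus assume that all eigenvalues of the residues are real and less than $\varepsilon_r/2\pi$ in absolute value. Since the $M_j$ are unitary, $\|M_j-I\|<\varepsilon_r$, and Theorem \ref{thm_main} applies. $\Box$

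The last corollary has no smallness assumption.

\begin{corollary}
Let $A$ be an irreducible tuple which is not of KZ type, and fix $u^0$. Consider the values $\hbar\in\C$ for which the solution with the initial value $\hbar A$ is algebraic and has irreducible monodromy. The number of such values in the disc $|\hbar|\leq R$ is finite, and it is $O(R)$ as $R\to\infty$.
\end{corollary}
{\it Proof.} Suppose that the entire curve in $\mathcal X$ defined by $\mathcal M(\hbar A)$ lies in $\overline S$. Then it lies in a single component, which contains the trivial representation. By Theorem \ref{thm_component} and Proposition \ref{prop_KZ}, the tuple $\hbar A$ is of KZ type for small $\hbar\neq0$. Then so is $A$, a contradiction.

Hence some regular function on $\mathcal X$ vanishes on $\overline S$ but not identically on the curve. By Gronwall's inequality, its restriction to the curve is an entire function of exponential type. By Jensen's formula, it has $O(R)$ zeros in the disc of radius $R$. $\Box$

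\section{Conclusion: the Poncelet solutions revisited}
\label{sect_Poncelet}

The algebro-geometric solutions of \cite{Hitchin,KK,DS} show that some smallness condition is needed in Theorem \ref{thm_main}. Their monodromy matrices have the eigenvalues $\pm{\rm i}$. They are labelled by the coordinates $(c_1,c_2)$ of a point in the Jacobian of a hyperelliptic curve. Rational coordinates, which correspond to the Poncelet-type polygons, give finite orbits of unbounded size.

The space $\Lambda$ is a substitute for the period lattice of this Jacobian which makes sense in any rank. In the algebro-geometric family, the multipliers are exponentials of linear combinations of the coordinates $c_1,c_2$. Lemma \ref{lemma_Laurent} corresponds to the rationality of the coordinates of a closed polygon, and Lemma \ref{lemma_eigen} to the Picard--Lefschetz formula. Theorem \ref{thm_component} shows that a family carrying such a lattice cannot reach the trivial representation.

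In Jordan's lemma for unitary groups, the constant is independent of the dimension. Whether $\varepsilon_r$ can be chosen independent of $r$ remains open.

\end{document}
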